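\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
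\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{Mean-field games with rough common noise:\\ existence by time discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bayraktar, He, Yu and Yuan on the existence of pathwise equilibria in mean-field games with rough common noise. We replace the state equation by an explicit scheme, take the fixed point in the law of the control, and pass to the limit with one uniform estimate. No solution theory for rough stochastic differential equations is used. The original proof relies on uniqueness for the state equation, which its stated assumptions do not imply, and we show by an example that the theorem is false without it. We therefore prove the theorem with this uniqueness as an explicit hypothesis. We also verify the hypothesis when the rough coefficient has one more derivative, and prove a weaker equilibrium property under the stated assumptions alone.
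\end{abstract}

\section{Introduction}

This paper concerns a mean-field game (MFG) whose common noise is one deterministic rough path $\bB$. Facing a flow of measures $\bmu=\{\mu_t\}_{t\in[0,T]}$, an agent chooses a control $u$ in the rough stochastic differential equation (RSDE)
\begin{equation}\label{eq:intro}
dX_t=b(t,X_t,\mu_t,u_t)\,dt+\sigma(t,X_t,\mu_t)\,dW_t+\sigma^0(t,X_t,\mu_t)\,d\bB_t,
\end{equation}
where $W$ is the agent's own Brownian motion, so as to minimize
\[
\mE\bigg[\int_0^T f(t,X_t,\mu_t,u_t)\,dt+g(X_T,\mu_T)\bigg].
\]
A pathwise mean-field equilibrium (MFE) consists of a flow and an optimal relaxed control for that flow, under which $X_t$ has law $\mu_t$ at all times.

MFGs go back to \citet{LL} and \citet{HMC}. \citet{Lacker} obtained equilibria from the compactness of relaxed controls, and \citet{CDL} extended the method to Brownian common noise, where $\mu_t$ becomes a conditional law. Freezing the common noise makes the flow deterministic again, at the price of a rough integral in the dynamics. Such dynamics are the subject of \citet{FHL}, whose theory rests on the stochastic sewing lemma of \citet{Le}. See \citet{FHLmkv} for McKean--Vlasov equations and \citet{FGHT} for linear-quadratic games.

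The general existence theorem is Theorem 3.10 of \citet{BHYY}, and theirs is the only proof we know. It applies Kakutani's theorem to measure flows. This calls for a convex compact set of flows, defined by local rough path norms, that the best response leaves invariant. It also calls for compactness and continuity properties of the admissible sets. The argument draws on the well-posedness theorem, the a priori bounds, the It\^o formula and a stability lemma of \citet{FHL}, and on a series of product rules that recover the RSDE from its martingale problem. The proof below uses none of these.

The statement itself needs one correction. \citet{BHYY} assume that $\sigma^0$ is of class $C^\gamma$ in space with $\gamma\le2$. Their proof uses uniqueness for \eqref{eq:intro} (their Proposition 3.8), deduced from Theorem 4.6 of \citet{FHL}. That theorem requires $\gamma>1/\alpha\ge2$, where $\alpha$ is the H\"older exponent of $\bB$. The gap cannot be closed: \emph{under the assumptions as printed, an MFE need not exist} (Proposition \ref{prop:counter}). We thus make uniqueness an explicit hypothesis, Assumption \ref{ass:U}. It follows from the statement of their Proposition 3.8, so our theorem covers every case in which their argument applies.

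Our proof has three ingredients. First, we take the fixed point in the law of the \emph{input} $(X_0,\Lambda,W)$, where $\Lambda$ is the relaxed control. These laws form a convex compact set that has nothing to do with $\bB$. After time is discretized, the input determines the state and the population flow by an explicit recursion, so the discrete game has an equilibrium for elementary reasons. Second, an induction on the number of time steps bounds the population and a deviating agent at once, uniformly in the mesh. Finally, a Taylor expansion shows that the RSDE and its martingale problem are both equivalent to bounds on two conditional moments of the increments. These bounds involve no stochastic or rough integral, and they pass directly to weak limits.

The tools have well-known origins. The scheme and the induction are those of \citet{Davie} for rough differential equations, and our counterexample adapts his examples of non-uniqueness. A stochastic version of the scheme is displayed in the introduction of \citet{FHL}, to whom the norms we use are due. Lemma \ref{lem:comp} and Proposition \ref{prop:unique} are variants of their composition and uniqueness results, and Lemma \ref{lem:sew} is the argument of \citet{Le} on a finite grid. The equivalence of the RSDE with a martingale problem appears in \citet{BHYY} and, for uncontrolled equations, in \citet{Huber}. We reprove it through conditional moments, in the spirit of \citet{SV}. Fixed points in the distribution of actions are familiar from \citet{MC}, and weak limits of discretized equilibria from \citet{CDL}. Holding the input law of a competitor fixed is an idea of \citet{BHYY}, and we identify the limit by a joint convergence argument of \citet{GK}.

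Our results are the following.
\begin{enumerate}
\item Under the assumptions of \citet{BHYY} and uniqueness for the state equation, a pathwise MFE exists. Without uniqueness, there is still a consistent pair such that every deviation has a state process that is not profitable (Theorem \ref{thm:main}).
\item Uniqueness holds if $\nabla\sigma^0$ satisfies the conditions imposed on $\sigma^0$ (Proposition \ref{prop:unique}), and the hypothesis cannot be dropped (Proposition \ref{prop:counter}).
\end{enumerate}

Section \ref{sec:setup} sets up the game and Section \ref{sec:exist} proves existence. Section \ref{sec:unique} discusses the uniqueness hypothesis. Appendices \ref{app:sew} and \ref{app:mp} prove the sewing bound and the moment characterization.

\medskip
\noindent\textbf{Notations}.
\begin{itemize}
\item $\cX=C([0,T];\mR^d)$, and $\cW$ is the space of continuous $\mR^l$-valued paths starting at $0$.
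\item $U$ is a compact metric space. $\cQ$ is the weakly compact set of measures $q_t(du)\,dt$ on $[0,T]\times U$ with $q_t\in\cP(U)$. A $\cQ$-valued variable is adapted if its restriction to $[0,t]\times U$ is $\F_t$-measurable for each $t$.
\item $\Omega=\cX\times\cQ\times\cW$ has coordinates $(X,\Lambda,W)$, which generate the filtration $\mF$. All filtrations are augmented in the usual way.
\item $\cP_2(\mR^d)$ carries the Wasserstein distance $d_2$. A \emph{flow} is an element of $C([0,T];\cP_2(\mR^d))$, and flows converge uniformly.
\item For $s<t$ we write $h=t-s$, $\delta Z=\delta Z_{s,t}=Z_t-Z_s$ and $\mE_s=\mE[\,\cdot\,|\F_s]$. For a fixed $m\ge3$,
\[
\|\xi\|_s:=\big\|(\mE_s|\xi|^m)^{1/m}\big\|_{L^\infty}.
\]
This norm is nondecreasing in $s$.
\item $\xi=O(a)$ means $|\xi|\le Ca$ almost surely. Constants $C$ are deterministic and do not depend on $s$, $t$ or the mesh.
\end{itemize}

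\section{The Pathwise Game}\label{sec:setup}

\subsection{Problem formulation and assumptions}

Fix an initial law $\lambda\in\cP_2(\mR^d)$, an exponent $\alpha\in(1/3,1/2]$, and a rough path $\bB=(B,\mB)$ over $\mR^k$ with the It\^o bracket. That is, $\delta B_{s,t}=O(h^\alpha)$, $\mB_{s,t}=O(h^{2\alpha})$, and for $s<r<t$,
\begin{equation}\label{eq:chen}
\mB_{s,t}-\mB_{s,r}-\mB_{r,t}=\delta B_{s,r}\otimes\delta B_{r,t},
\qquad
(\delta B_{s,t})^{\otimes2}=\mB_{s,t}+\mB_{s,t}^\top+hI_k.
\end{equation}

For $\gamma\in(1,2]$, call a function $\varphi(t,x,\mu)$ \emph{$\gamma$-regular} if it is continuously differentiable in $x$ and, in the sense of Lions, in $\mu$, with the following bounds. The functions $\varphi$, $\nabla\varphi$ and $\partial_\mu\varphi(t,x,\mu)(y)$ are bounded and uniformly Lipschitz in $(t,\mu)$, and the last two are uniformly $(\gamma-1)$-H\"older in $(x,y)$.

\begin{assumption}\label{ass:main}
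The coefficients $b,\sigma,\sigma^0,f,g$ are bounded and Borel, with values in $\mR^d$, $\mR^{d\times l}$, $\mR^{d\times k}$, $\mR$ and $\mR$ respectively. Moreover:
\begin{enumerate}
\item $g$ is continuous, and so is $f(t,\cdot)$ for each $t$;
\item $b$ and $\sigma$ are Lipschitz in $(x,\mu)$ uniformly in $(t,u)$, and $b$ is continuous in $u$;
\item $\sigma^0$ is $\gamma$-regular for some $\gamma\in(1,2]$.
\end{enumerate}
\end{assumption}

This is Assumption 1 of \citet{BHYY}, with two points spelled out that their proofs use tacitly. Continuity of $b$ in $u$ enters their Lemma 3.6, and their Lemma 2.4 uses a Lipschitz bound for $\partial_\mu\sigma^0$ in $y$.

We fix indices $(\beta,\beta')$ with
\begin{equation}\label{eq:indices}
0<\beta'\le(\gamma-1)\beta,\qquad \beta\le\alpha,\qquad \kappa:=2\beta+\beta'>1.
\end{equation}
Every pair in their index set $\Pi$ qualifies. Note that $\beta'\le\beta$ and $1/3<\beta\le1/2$, so that
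\[
m\beta>1,\qquad \kappa\le\min\{3\beta,\ 1+\beta,\ \tfrac12+2\beta\}.
\]

The cost of a law $\mP$ on $\Omega$ in the environment $\bmu$ is
\[
J(\bmu,\mP)=\mE^\mP[\Gamma(X,\Lambda,\bmu)],\qquad
\Gamma(x,q,\bmu)=\int_0^T\!\!\int_U f(t,x_t,\mu_t,u)\,q_t(du)\,dt+g(x_T,\mu_T).
\]
We use the following standard fact \citep{JM}. Let $\chi_n,\chi$ be uniformly bounded Borel functions on $[0,T]\times U$, continuous in $u$, with $\sup_u|\chi_n(t,u)-\chi(t,u)|\to0$ for each $t$. Then
\begin{equation}\label{eq:stable}
q^n\to q\ \text{ in }\cQ\quad\Longrightarrow\quad\int\chi_n\,dq^n\to\int\chi\,dq.
\end{equation}
Indeed, all time marginals are Lebesgue measure, and $\chi$ is a limit of continuous functions in $L^1([0,T];C(U))$. In particular, $\Gamma$ is bounded and continuous.

\subsection{Definitions and preliminaries}

\begin{definition}
An adapted pair $(Z,Z')$ is \emph{$K$-controlled on $(s,t)$} if
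\begin{equation}\label{eq:C}
\begin{gathered}
\|Z'_s\|_{L^\infty}\vee\|Z'_t\|_{L^\infty}\le K,\qquad
\|\delta Z\|_s\le Kh^\beta,\qquad \|\delta Z'\|_s\le Kh^{\beta'},\\
\big\|\mE_s[\delta Z-Z'_s\,\delta B]\big\|_{L^\infty}\le Kh^{\beta+\beta'}.
\end{gathered}
\end{equation}
It is \emph{controlled} if one $K$ serves for all $s<t$.
\end{definition}

For bounded $Z'$, this says that the norm of $(Z,Z')$ in the space $\mathbf D^{\beta,\beta'}_\bB L^{m,\infty}$ of \citet{FHL} is finite. As in the proofs of \citet{BHYY}, this is what we mean by membership in that space.

\begin{lemma}\label{lem:comp}
Let $\varphi$ be $\gamma$-regular. Let $(X,X')$ and $(Y,Y')$ be $K$-controlled on $(s,t)$, possibly on different spaces, with $\mu_r=\cL(Y_r)\in\cP_2(\mR^d)$ for $r=s,t$. Put
\[
\varphi_r=\varphi(r,X_r,\mu_r),\qquad
\varphi'_r=\nabla\varphi(r,X_r,\mu_r)X'_r+\mE\big[\partial_\mu\varphi(r,x,\mu_r)(Y_r)Y'_r\big]\Big|_{x=X_r}.
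\]
Then $(\varphi,\varphi')$ is $C$-controlled on $(s,t)$, where $C$ depends only on $K$, $T$ and the constants of $\varphi$.
\end{lemma}

\begin{proof}
Let $\eta=h+|\delta X|+\|\delta Y\|_{L^2}$, so that $\|\eta\|_s\le Ch^\beta$ and $d_2(\mu_s,\mu_t)\le\eta$. Then $\varphi'$ is bounded, and
\[
|\delta\varphi|\le C\eta,\qquad |\delta\varphi'|\le C\big(\eta^{\gamma-1}+|\delta X'|+\mE|\delta Y'|\big).
\]
This gives the first line of \eqref{eq:C}. Next, change the time variable from $t$ to $s$, and integrate the derivative of $\varphi$ along the segment from $(X_s,Y_s)$ to $(X_t,Y_t)$. Since $\mE|\delta Y|^\gamma\le\eta^\gamma$, we get
\[
\Big|\delta\varphi-\nabla\varphi(s,X_s,\mu_s)\,\delta X-\mE\big[\partial_\mu\varphi(s,x,\mu_s)(Y_s)\,\delta Y\big]\Big|_{x=X_s}\Big|\le C(h+\eta^\gamma).
\]
Apply $\mE_s$, and condition on time $s$ inside the inner expectation as well. This replaces $\delta X$ by $X'_s\delta B$ and $\delta Y$ by $Y'_s\delta B$, up to $O(h^{\beta+\beta'})$. The right side contributes $O(h^{\gamma\beta})$, and $\gamma\beta\ge\beta+\beta'$.
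\end{proof}

The next lemma is proved in Appendix \ref{app:sew}.

\begin{lemma}\label{lem:sew}
Put $A_{s,t}=Z_s\,\delta B_{s,t}+Z'_s\,\mB_{s,t}$, where $Z$ is bounded. Let $s=t_0<\dots<t_L=t$ be equally spaced, and let $(Z,Z')$ be $K$-controlled on $(t_i,t_j)$ whenever $i<j<L$. Then $\Xi_{s,t}:=\sum_{i<L}A_{t_i,t_{i+1}}-A_{s,t}$ satisfies
\begin{equation}\label{eq:sew}
\|\Xi_{s,t}\|_s\le CKh^{2\beta},\qquad \|\mE_s\Xi_{s,t}\|_{L^\infty}\le CKh^\kappa,
\end{equation}
with $C$ independent of $K$ and $L$. The same holds if every norm in \eqref{eq:C} and \eqref{eq:sew} is replaced by the $L^2$ norm.
\end{lemma}

For a bounded controlled pair, the rough integral $\int(Z,Z')\,d\bB$ is the $L^m$-limit of the Riemann sums of $A$; see Appendix \ref{app:sew}. Hence \eqref{eq:sew} also holds for the remainder $\Xi_{s,t}=\int_s^t(Z,Z')\,d\bB-A_{s,t}$. By Kolmogorov's criterion, the integral has a continuous version.

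Define the bounded continuous function
\[
\sigma^1(t,x,\mu)=\nabla\sigma^0(t,x,\mu)\,\sigma^0(t,x,\mu)+\int\partial_\mu\sigma^0(t,x,\mu)(y)\,\sigma^0(t,y,\mu)\,\mu(dy).
\]
In terms of the columns of $\sigma^0$, our convention is $(\nabla\sigma^0\sigma^0)\mB=\sum_{i,j}(\nabla\sigma^0_j)\sigma^0_i\,\mB^{ij}$. Given $\bmu$ and $(X,\Lambda,W)$, we abbreviate
\[
b_t=\int_Ub(t,X_t,\mu_t,u)\Lambda_t(du),\quad \sigma_t=\sigma(t,X_t,\mu_t),\quad
S_t=\sigma^0(t,X_t,\mu_t),\quad S'_t=\sigma^1(t,X_t,\mu_t).
\]
For the joint process $Z=(X,W)$ we set
\[
\hat b=\begin{pmatrix}b\\0\end{pmatrix},\qquad \hat\sigma=\begin{pmatrix}\sigma\\ I_l\end{pmatrix},\qquad
\hat S=\begin{pmatrix}S\\0\end{pmatrix},\qquad \hat S'=\begin{pmatrix}S'\\0\end{pmatrix}.
\]

A flow $\bmu$ is \emph{regular} if it is the flow of marginals of a continuous process $Y$ such that $(Y,\sigma^0(\cdot,Y,\mu_\cdot))$ is controlled. Suppose that $\bmu$ is regular, $(X,S)$ is controlled and $W$ is a Brownian motion for the filtration. By Lemma \ref{lem:comp} with $\varphi=\sigma^0$, the pair $(S,S')$ is controlled. For $\phi\in C^3_b(\mR^{d+l})$, the same lemma with $\varphi=\nabla_x\phi\,\sigma^0$ and the pair $(Z,\hat S)$ shows that
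\[
\cT=\nabla\phi(Z)\hat S,\qquad \cT'=\nabla^2\phi(Z)(\hat S,\hat S)+\nabla\phi(Z)\hat S'
\]
form a controlled pair. We may therefore define
\[
M_t(\phi)=\phi(Z_t)-\int_0^t\Big(\hat b_r\cdot\nabla\phi(Z_r)+\tfrac12\big(\hat\sigma_r\hat\sigma_r^\top+\hat S_r\hat S_r^\top\big):\nabla^2\phi(Z_r)\Big)dr-\int_0^t(\cT,\cT')\,d\bB.
\]

\begin{definition}\label{def:R}
For a regular flow $\bmu$, the set $R(\bmu)$ of \emph{admissible relaxed controls} consists of the laws $\mP$ on $\Omega$ under which:
\begin{enumerate}
\item $X_0$ has law $\lambda$ and is independent of $(\Lambda,W)$, and $W$ is an $\mF$-Brownian motion;
\item $(X,S)$, and hence $(S,S')$, is controlled;
\item $M(\phi)$ is an $\mF$-martingale for every $\phi\in C_c^\infty(\mR^{d+l})$.
\end{enumerate}
A pair $(\mP_*,\bmu^*)$ is a \emph{pathwise MFE} if $\mP_*$ minimizes $J(\bmu^*,\cdot)$ over $R(\bmu^*)$ and is \emph{consistent}, meaning that $\cL^{\mP_*}(X_t)=\mu^*_t$ for all $t$.
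\end{definition}

\begin{remark}
These are Definitions 2.5--2.7 of \citet{BHYY}. The Brownian property of $W$ and the factor $\frac12$ in front of $\hat S\hat S^\top$ are taken from their Remark 2. They allow any flow represented by a controlled pair $(Y,Y')$, and build $S'$ from that representation. By condition 2, an equilibrium flow is always represented by $(X,S)$ under $\mP_*$, so it is regular. We use this representation, which is the one produced in the proof of their Theorem 3.10.
\end{remark}

\subsection{Admissibility in terms of two moments}

Consider any filtered space with a Brownian motion $W$ for its filtration and an adapted control $\Lambda$. A continuous adapted process $X$ is a \emph{solution} in the regular environment $\bmu$ if $(X,S)$ is controlled and
\begin{equation}\label{eq:rsde}
X_t=X_0+\int_0^tb_r\,dr+\int_0^t\sigma_r\,dW_r+\int_0^t(S,S')\,d\bB,\qquad t\in[0,T].
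\end{equation}
Put $N_{s,t}=\delta Z_{s,t}-\hat S_s\,\delta B_{s,t}-\hat S'_s\,\mB_{s,t}$ and
\[
\cE^1_{s,t}=\mE_s\Big[N_{s,t}-\int_s^t\hat b_r\,dr\Big],\qquad
\cE^2_{s,t}=\mE_s\Big[N_{s,t}^{\otimes2}-\int_s^t\hat\sigma_r\hat\sigma_r^\top dr\Big].
\]
The \emph{moment conditions} are
\begin{equation}\label{eq:M}
\cE^1_{s,t}=O(h^\kappa),\qquad \cE^2_{s,t}=O(h^\kappa).
\end{equation}

\begin{proposition}\label{prop:equiv}
Let $\bmu$, $W$ and $\Lambda$ be as above, and let $X$ be continuous and adapted with $(X,S)$ controlled. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ is a solution;
\item[\rm(b)] \eqref{eq:M} holds for all $s<t$;
\item[\rm(c)] $M(\phi)$ is a martingale for every $\phi\in C_c^\infty(\mR^{d+l})$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:mp}. The bounds \eqref{eq:C} and \eqref{eq:M} survive when the filtration is reduced to the one generated by $(X,\Lambda,W)$. So $R(\bmu)$ is exactly the set of laws of solutions $(X,\Lambda,W)$ with $X_0\sim\lambda$ independent of $(\Lambda,W)$.

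\begin{assumption}[Uniqueness]\label{ass:U}
Let $X$ and $\bar X$ be solutions in the same regular environment, on one filtered space, with the same input $(X_0,\Lambda,W)$, where $X_0\sim\lambda$ is independent of $(\Lambda,W)$. Then $(X,\Lambda,W)$ and $(\bar X,\Lambda,W)$ have the same law.
\end{assumption}

Pathwise uniqueness implies Assumption \ref{ass:U}. So does the statement of Proposition 3.8 of \citet{BHYY}, namely that an element of $R(\bmu)$ is determined by the law of $(\Lambda,W)$. We use Assumption \ref{ass:U} only in the last line of the proof of Theorem \ref{thm:main}.

\section{Existence of Pathwise MFE}\label{sec:exist}

Assumption \ref{ass:main} is in force throughout this section.

\subsection{Step-1: equilibria in discrete time}

Let $\cK$ be the set of laws of $(X_0,\Lambda,W)$ under which $X_0\sim\lambda$ is independent of $(\Lambda,W)$, and $W$ is a Brownian motion for the filtration generated by the triple. It is non-empty and tight. As the laws of $X_0$ and $W$ are fixed, each independence requirement is a family of identities $\mE^Q[\psi\chi]=c\,\mE^Q[\psi]$, where $\psi,\chi$ are bounded and continuous and $c$ does not depend on $Q$. Hence $\cK$ is convex and weakly compact.

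Let $\pi_n=\{jT2^{-n}:0\le j\le2^n\}$. Given a flow $\bmu$ and an input, define a path $X=\Phi_n(\bmu;X_0,\Lambda,W)$ recursively. For consecutive points $s<s^+$ of $\pi_n$ and $t\in[s,s^+]$, set
\begin{equation}\label{eq:scheme}
X_t=X_s+\int_s^tb^n_r\,dr+\int_s^t\sigma^n_r\,dW_r+S_s\,\delta B_{s,t}+S'_s\,\mB_{s,t},
\end{equation}
where, for $r\in[s,s^+)$,
\[
b^n_r=\int_Ub(r,X_s,\mu_s,u)\Lambda_r(du),\qquad
\sigma^n_r=\frac1{s^+-s}\int_s^{s^+}\sigma(v,X_s,\mu_s)\,dv.
\]
Since $\sigma^n$ is constant on each cell, \eqref{eq:stable} shows that $\Phi_n$ is a continuous map into $\cX$. Also,
\begin{equation}\label{eq:growth}
\sup_t|X_t|\le|X_0|+C_n\big(1+\sup_t|W_t|\big).
\end{equation}

The path on $[0,s^+]$ involves $\bmu$ only at grid points up to $s$. So for each $Q\in\cK$, recursion defines a unique flow $\bmu^{n,Q}$ that equals the flow of marginals of $\Phi_n(\bmu^{n,Q};X_0,\Lambda,W)$ under $Q$. The cost of playing $Q'\in\cK$ against a population that plays $Q$ is
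\[
J_n(Q,Q')=\mE^{Q'}\Big[\Gamma\big(\Phi_n(\bmu^{n,Q};X_0,\Lambda,W),\Lambda,\bmu^{n,Q}\big)\Big].
\]

\begin{lemma}\label{lem:discrete}
For each $n$ there is $Q_n\in\cK$ such that $J_n(Q_n,Q_n)\le J_n(Q_n,Q)$ for all $Q\in\cK$.
\end{lemma}

\begin{proof}
The map $Q\mapsto\bmu^{n,Q}$ is continuous, by induction over the cells. Indeed, the continuity of $\Phi_n$ gives weak convergence of the path laws, and \eqref{eq:growth} gives uniform square integrability. Hence $J_n$ is continuous on $\cK\times\cK$. It is affine in its second argument. So $Q\mapsto\operatorname{argmin}J_n(Q,\cdot)$ has a closed graph and non-empty convex values. On a non-empty convex compact subset of a Hausdorff locally convex space, every such map has a fixed point \citep{Fan,Glicksberg}.
\end{proof}

\subsection{Step-2: a uniform estimate}

\begin{proposition}\label{prop:apriori}
Let $Q\in\cK$. On any filtered space with an adapted input $(X_0,\Lambda,W)$, where $W$ is a Brownian motion for the filtration, let $X=\Phi_n(\bmu^{n,Q};X_0,\Lambda,W)$. For all large $n$:
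\begin{enumerate}
\item for $s<t$ in $\pi_n$, the pair $(X,S)$ is $K$-controlled on $(s,t)$, and \eqref{eq:M} holds with $(b^n,\sigma^n)$ in place of $(b,\sigma)$;
\item $\mE|\delta X_{s,t}|^m\le Ch^{m\beta}$ for all $s<t$ in $[0,T]$.
\end{enumerate}
The constants do not depend on $n$, on $Q$ or on the filtered space.
\end{proposition}

\begin{proof}
Let $Y$ be the same scheme run under $Q$, so that $\mu^{n,Q}_t=\cL(Y_t)$. We treat $X$ and $Y$ together. Summing \eqref{eq:scheme} gives, for $s<t$ in $\pi_n$,
\begin{equation}\label{eq:davie}
\delta X_{s,t}=\int_s^tb^n_r\,dr+\int_s^t\sigma^n_r\,dW_r+S_s\,\delta B_{s,t}+S'_s\,\mB_{s,t}+\Xi_{s,t},
\end{equation}
where $\Xi$ is the quantity of Lemma \ref{lem:sew} for the pair $(S,S')$. Call $(s,t)$ \emph{good} if, for both $X$ and $Y$,
\[
\|\Xi_{s,t}\|_s\le h^\beta,\qquad \|\mE_s\Xi_{s,t}\|_{L^\infty}\le h^{\beta+\beta'}.
\]
Neighboring points form a good pair, since $\Xi=0$ for them.

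Suppose $(s,t)$ is good. The coefficients are bounded, so \eqref{eq:davie} and the Burkholder--Davis--Gundy inequality give
\[
\|\delta X\|_s\le Ch^\beta,\qquad \mE_s[\delta X-S_s\,\delta B]=O(h^{\beta+\beta'}),
\]
and likewise for $Y$. As $\sigma^0$ is Lipschitz, also $\|\delta S\|_s\le Ch^\beta$. Thus, for both processes, $(X,S)$ is $K_1$-controlled on $(s,t)$, and by Lemma \ref{lem:comp} the pair $(S,S')$ is $K_2$-controlled on $(s,t)$. Here $K_1$ and $K_2$ depend only on the data.

Now suppose that all shorter grid pairs inside $[s,t]$ are good. Lemma \ref{lem:sew} then gives, for both processes,
\[
\|\Xi_{s,t}\|_s\le K_3h^{2\beta},\qquad \|\mE_s\Xi_{s,t}\|_{L^\infty}\le K_3h^{2\beta+\beta'},
\]
with $K_3$ depending only on the data. Fix $\eps>0$ with $K_3\eps^\beta\le1$. By induction on the number of cells, every grid pair with $h\le\eps$ is good.

Let the mesh be at most $\eps$. A grid interval with $h>\eps$ splits into at most $1+2T/\eps$ good ones, so $\|\delta X\|_s\le C$, and \eqref{eq:C} holds on it with a larger constant. Hence $(X,S)$ is $K$-controlled on all grid pairs, for both processes. By Lemmas \ref{lem:comp} and \ref{lem:sew}, the remainder $\Xi$ satisfies \eqref{eq:sew} on all grid pairs.

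By \eqref{eq:davie}, we have
\[
N_{s,t}=\int_s^t\hat b^n_r\,dr+\int_s^t\hat\sigma^n_r\,dW_r+(\Xi_{s,t},0).
\]
Therefore $\cE^1=O(h^\kappa)$ and $\|N_{s,t}-\int_s^t\hat\sigma^n dW\|_s\le Ch^{2\beta}$. It\^o's isometry now gives $\cE^2=O(h^{1/2+2\beta})=O(h^\kappa)$. This proves item 1.

For $s<t$ in one cell, item 2 follows from \eqref{eq:scheme} and \eqref{eq:chen}. A general interval splits into a grid interval and two such pieces.
\end{proof}

\subsection{Step-3: passage to the limit}

\begin{proposition}\label{prop:limit}
For each $n$, let $X^n=\Phi_n(\bmu^{n,Q_n};X^n_0,\Lambda^n,W^n)$ be as in Proposition \ref{prop:apriori}, and let $V^n$ be a continuous adapted process on the same space. Suppose that, along a subsequence, $\bmu^{n,Q_n}\to\bmu$ and
\[
(X^n,V^n,\Lambda^n,W^n)\to(X,V,\Lambda,W)\quad\text{in law}.
\]
Then, for the filtration generated by the limit, $W$ is a Brownian motion, $(X,S)$ is controlled and $X$ satisfies \eqref{eq:M}, in the environment $\bmu$. If the $V^n$ have these last two properties in the environment $\bmu$, with constants independent of $n$, then so does $V$.
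\end{proposition}

\begin{proof}
Fix $s<t$ in $\bigcup_n\pi_n$. Each conditional bound in item 1 of Proposition \ref{prop:apriori} consists of inequalities $\mE_s[F_n]\le c$. Here $F_n$ is a function of the paths: either the $m$-th power of the size of an increment, or, up to sign, a coordinate of an expression whose conditional mean is bounded in \eqref{eq:C} or \eqref{eq:M}. Let $F$ be the corresponding function for $\bmu$, $b$ and $\sigma$.

We claim that $F_n(\omega_n)\to F(\omega)$ whenever $\omega_n\to\omega=(x,q,w)$ in $\Omega$. For the terms with $\sigma^0$ and $\sigma^1$, this is continuity. For the drift, it is \eqref{eq:stable}. Finally, $\sigma^n_r$ differs by $o(1)$ from the average of $v\mapsto\sigma(v,x_v,\mu_v)$ over the cell containing $r$. By Lebesgue's differentiation theorem, it tends to $\sigma(r,x_r,\mu_r)$ for almost every $r$.

Let $\psi\ge0$ be a bounded continuous function of the four components up to time $s$. Then $\mE[F_n\psi]\le c\,\mE[\psi]$ for all large $n$. Each $F_n$ is either nonnegative or bounded in $L^{m/2}$ uniformly in $n$, and $m/2>1$. So the inequality passes to the limit, by Fatou's lemma or by uniform integrability. Thus $\mE_s[F]\le c$ for the raw filtration of the limit.

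For arbitrary $s<t$, take dyadic times $s_j\downarrow s$ and $t_j\to t$ and pass to the limit in the same way. This also covers the augmented filtration. The same argument applies to $V$, and to the independence of the increments of $W$ from the past.
\end{proof}

\subsection{Step-4: existence of an equilibrium}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, let $m\ge3$, and let $(\beta,\beta')$ satisfy \eqref{eq:indices}. There are a regular flow $\bmu^*$ and a consistent $\mP_*\in R(\bmu^*)$ with the following properties.
\begin{enumerate}
\item For every $\mP\in R(\bmu^*)$ there is $\bar\mP\in R(\bmu^*)$, giving the same law to $(X_0,\Lambda,W)$, such that $J(\bmu^*,\mP_*)\le J(\bmu^*,\bar\mP)$.
\item If Assumption \ref{ass:U} holds, then $(\mP_*,\bmu^*)$ is a pathwise MFE.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q_n$ from Lemma \ref{lem:discrete}. Put $\bmu^n=\bmu^{n,Q_n}$, and let $X^n$ be the scheme in this environment under $Q_n$. Since $m\beta>1$, Proposition \ref{prop:apriori} and Kolmogorov's criterion show that the laws of $(X^n,\Lambda,W)$ are tight, and that $\sup_t|X^n_t-X^n_0|$ is bounded in $L^m$. Pass to a subsequence along which these laws converge to some $\mP_*$. As $\lambda\in\cP_2(\mR^d)$, the variables $\sup_t|X^n_t|^2$ are uniformly integrable. Hence $\bmu^n$ converges to the flow $\bmu^*$ of marginals of $X$ under $\mP_*$.

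By Proposition \ref{prop:limit} with $V^n=0$, the pair $(X,S)$ is controlled under $\mP_*$, so $\bmu^*$ is regular. The same proposition gives \eqref{eq:M} and the Brownian property of $W$. The input law lies in the closed set $\cK$. By Proposition \ref{prop:equiv}, $\mP_*\in R(\bmu^*)$.

Now let $\mP\in R(\bmu^*)$, and let $Q\in\cK$ be its input law. On $(\Omega,\mF,\mP)$, run the scheme next to the given state $X$:
\[
\bar X^n=\Phi_n(\bmu^n;X_0,\Lambda,W).
\]
By Proposition \ref{prop:apriori}, along a further subsequence, $(\bar X^n,X,\Lambda,W)$ converges in law to some $(\bar X,X,\Lambda,W)$. In the limit, $\bar X_0=X_0$ and $(X,\Lambda,W)$ has law $\mP$. Apply Proposition \ref{prop:limit} with $V^n=X$, and then Proposition \ref{prop:equiv}. They show that $\bar X$ and $X$ are both solutions in the environment $\bmu^*$ for their joint filtration. In particular, $\bar\mP:=\cL(\bar X,\Lambda,W)$ belongs to $R(\bmu^*)$. Since $\Gamma$ is bounded and continuous,
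\[
J(\bmu^*,\mP_*)=\lim_nJ_n(Q_n,Q_n)\le\lim_nJ_n(Q_n,Q)=J(\bmu^*,\bar\mP).
\]
This proves item 1. Under Assumption \ref{ass:U} we have $\bar\mP=\mP$, which proves item 2.
\end{proof}

\begin{remark}
The independence of $X_0$ and $\Lambda$ plays no role. To let the control depend on the initial state, delete that requirement from Definition \ref{def:R}, Assumption \ref{ass:U} and $\cK$. The proof is unchanged.
\end{remark}

\section{The Role of Uniqueness}\label{sec:unique}

\subsection{A sufficient condition}

The following is a version of Theorem 4.6 of \citet{FHL}. We include a proof, so that existence under explicit conditions on the coefficients does not rest on that theorem.

\begin{proposition}\label{prop:unique}
Let Assumption \ref{ass:main} hold, and let $\nabla\sigma^0$ be $\gamma$-regular as well. Then pathwise uniqueness holds for \eqref{eq:rsde} in every regular environment. In particular, a pathwise MFE exists.
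\end{proposition}

\begin{proof}
Let $X,\bar X$ be solutions with the same input, and put $D=X-\bar X$, $G=S-\bar S$ and $G'=S'-\bar S'$. The pairs $(\bar X+\tau D,\bar S+\tau G)$ are controlled, uniformly in $\tau\in[0,1]$. Compose them with $\varphi=\nabla\sigma^0$ as in Lemma \ref{lem:comp}, and integrate over $\tau$. This gives a bounded controlled pair $(H,H')$. The fundamental theorem of calculus in $\tau$ yields
\[
G=HD,\qquad G'=H'D+HG.
\]

Suppose $D_a=0$, and work on $[a,a+\eps]\cap[0,T]$ with $\eps\le1$. Let $\Theta<\infty$ be the least constant such that, on this interval,
\[
\|\delta D\|_{L^2}\le\Theta h^\beta,\qquad \big\|\mE_s[\delta D-G_s\,\delta B]\big\|_{L^2}\le\Theta h^{\beta+\beta'}.
\]
Then $D_t$, $G_t$ and $G'_t$ have $L^2$ norm at most $C\Theta\eps^\beta$. We have
\begin{align*}
\delta G&=\delta H\,D_s+H_t\,\delta D,\\
\delta G'&=\delta H'D_s+H'_t\,\delta D+\delta H\,G_s+H_t\,\delta G,\\
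\delta G-G'_s\,\delta B&=(\delta H-H'_s\,\delta B)D_s+H_s(\delta D-G_s\,\delta B)+\delta H\,\delta D.
\end{align*}
Conditioning on $\F_s$ gives $\|\delta H\,D_s\|_{L^2}\le\|\delta H\|_s\|D_s\|_{L^2}$ and $\|\mE_s[\delta H\,\delta D]\|_{L^2}\le\|\delta H\|_s\|\delta D\|_{L^2}$, and similarly for the other products. So $(G,G')$ satisfies the $L^2$ version of \eqref{eq:C} with $K=C\Theta$.

Subtract the two equations. Use the $L^2$ version of \eqref{eq:sew} for $\int(G,G')\,d\bB$, and the Lipschitz property of $b$ and $\sigma$ for the other terms. This gives
\[
\|\delta D\|_{L^2}\le C\Theta(\eps^\beta h^\beta+h^{2\beta}),\qquad
\big\|\mE_s[\delta D-G_s\,\delta B]\big\|_{L^2}\le C\Theta(\eps^\beta h^{2\beta}+h^\kappa).
\]
Hence $\Theta\le C\eps^\beta\Theta$, with $C$ independent of $a$ and $\eps$. For small $\eps$ this forces $\Theta=0$. Finitely many such steps give $D=0$.
\end{proof}

\subsection{A game without equilibrium}

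\begin{proposition}\label{prop:counter}
For every $\alpha\in(1/3,1/2)$ there are a rough path $\bB$ in the class of \citet{BHYY} and data satisfying Assumption \ref{ass:main} with $\gamma=2$, hence with every $\gamma\in(1,2]$, for which no pathwise MFE exists.
\end{proposition}

\begin{proof}
\emph{The rough path.} Choose $\rho>1$ with $\eta:=(\rho-1)/(\rho+1)>2\alpha$. For $t\in(1,2]$ put $\tau=t-1$ and $\theta=\tau^{-\rho}$, and define
\[
v_t=\tau^{\rho+1}(1+\sin\theta),\qquad a_t=\tau^{\rho-1}\cos\theta,\qquad y_t=\int_1^tv_r\,da_r.
\]
Set all three functions equal to $0$ on $[0,1]$. The function $v$ is nonnegative and Lipschitz. The function $a$ is $\eta$-H\"older: use $|a|\le\tau^{\rho-1}$ when $h\ge(s-1)^{\rho+1}$, and $|\dot a|\le C\tau^{-2}$ otherwise. Moreover,
\[
v_t\dot a_t=\rho\tau^{\rho-1}\big(\tfrac12+\sin\theta-\tfrac12\cos2\theta\big)+O(\tau^{2\rho-1}),
\]
so $y$ is Lipschitz. In the variable $\theta$, the oscillating terms contribute integrals such as $\int_\theta^\infty r^{-2}\sin r\,dr=O(\theta^{-2})$. Thus $y_t=\frac12\tau^\rho+O(\tau^{2\rho})$. Fix $T>1$ so close to $1$ that $v_t\le y_t\le1$ on $[0,T]$ and $c:=y_T>0$. With $k=2$, let
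\[
B=0,\qquad \mB_{s,t}=\begin{pmatrix}-h/2&\delta a_{s,t}\\-\delta a_{s,t}&-h/2\end{pmatrix}.
\]
Then \eqref{eq:chen} holds. Up to the term $-\frac h2I_2$, this is a weakly geometric rough path of exponent $\eta/2>\alpha$. It is therefore an $\alpha$-H\"older limit of smooth rough paths \citep[Chapter 2]{FH}, as \citet{BHYY} require.

\emph{The game.} For $z\in\mR$ let
\[
\psi(z)=(1-|z-1|)^+,\qquad \zeta(t,z)=v_t\wedge\psi(z),\qquad F(t,z)=\int_0^z\zeta(t,z')\,dz'.
\]
The functions $\zeta$ and $F$ are bounded and Lipschitz in $(t,z)$. Take $d=2$, $U=[0,1]$, $\lambda=\delta_0$, $\sigma=0$ and $f=0$. With $\ell_i(\mu)=\int\psi(x_i)\,\mu(dx)$, set
\begin{gather*}
\sigma^0(t,x)=\begin{pmatrix}1&F(t,x_1)\\0&0\end{pmatrix},\qquad
b(t,x,\mu,u)=\begin{pmatrix}\frac12(\zeta F)(t,x_1)-\mathbf 1_{\{t\le1\}}\ell_2(\mu)\\ \mathbf 1_{\{t\le1\}}u\end{pmatrix},\\
g(x,\mu)=-\psi(x_1)+\psi(x_2)\Big(\frac c2-\ell_1(\mu)\Big).
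\end{gather*}
Assumption \ref{ass:main} holds with $\gamma=2$. Since $\sigma^0$ does not depend on $\mu$, the representation of the flow is irrelevant. We have $\sigma^1\mB_{s,t}=(\zeta\,\delta a-\frac h2\zeta F,\,0)$, so \eqref{eq:rsde} reads
\[
dX^1_t=-\mathbf 1_{\{t\le1\}}\ell_2(\mu_t)\,dt+\zeta(t,X^1_t)\,da_t,\qquad
dX^2_t=\mathbf 1_{\{t\le1\}}\int_Uu\,\Lambda_t(du)\,dt.
\]
The $da$-integral is the limit of left-point Riemann sums. Since $B=0$, the pair $(X,S)$ is controlled for every deterministic Lipschitz path $X$. Note also that $X^2$ is nondecreasing with values in $[0,1]$, so $\psi(X^2)=X^2$.

\emph{No equilibrium.} Suppose $(\mP_*,\bmu^*)$ is a pathwise MFE, and let $p=\int_0^1\mE^{\mP_*}[X^2_t]\,dt\ge0$. As $\zeta=0$ for $t\le1$, we have $X^1_1=-p$ under every $\mP\in R(\bmu^*)$.

Suppose $p>0$. Since $\zeta(t,z)=0$ for $z\le0$, the coordinate $X^1$ stays at $-p$ on $[1,T]$ under every admissible law. Hence $\ell_1(\mu^*_T)=0$ and $J(\bmu^*,\mP)=\frac c2\mE^\mP[X^2_T]$. The control $u\equiv0$ has cost $0$, so $X^2\equiv0$ under $\mP_*$. This contradicts $p>0$.

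Suppose $p=0$. Then $X^2\equiv0$ under $\mP_*$, and $J(\bmu^*,\mP_*)=-e$ with $e=\ell_1(\mu^*_T)$. Because $\zeta(t,y_t)=v_t$, the path $(y,0)$ is a solution for $u\equiv0$. Its cost is $-c$, so $e\ge c$. Now keep $X^1$ as under $\mP_*$ and switch to $u\equiv1$. This gives a solution with $X^2_T=1$ and cost $-e+(\frac c2-e)<-e$, contradicting optimality.
\end{proof}

In the constant environment $\delta_0$, both $(0,0)$ and $(y,0)$ are solutions for $u\equiv0$. So the example also contradicts Proposition 3.8 of \citet{BHYY} as printed.

\appendix

\section{Sewing on a grid}\label{app:sew}

\begin{proof}[Proof of Lemma \ref{lem:sew}]
For $u<v<w$, the first identity in \eqref{eq:chen} gives
\[
\Delta_{u,v,w}:=A_{u,v}+A_{v,w}-A_{u,w}=(\delta Z_{u,v}-Z'_u\,\delta B_{u,v})\,\delta B_{v,w}+\delta Z'_{u,v}\,\mB_{v,w}.
\]
If $(Z,Z')$ is $K$-controlled on $(u,v)$, it follows that
\begin{equation}\label{eq:Delta}
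\|\Delta_{u,v,w}\|_u\le CK(w-u)^{2\beta},\qquad \|\mE_u\Delta_{u,v,w}\|_{L^\infty}\le CK(w-u)^\kappa.
\end{equation}

Split $[s,t]$ at a grid point nearest its midpoint, and repeat until only single cells remain. Then $\Xi_{s,t}$ is the sum of $\Delta_{u,v,w}$ over all intervals $[u,w]$ that are split, where $v<t$ is the splitting point. Generation $j\ge0$ consists of at most $2^j$ non-overlapping such intervals, each of length at most $2^{1-j}h$.

Within generation $j$, the terms $\mE_u\Delta$ add up to at most $CK2^j(2^{-j}h)^\kappa$. The terms $\Delta-\mE_u\Delta$ are martingale differences. By the inequalities of Burkholder and Minkowski, conditionally on $\F_s$, their sum has norm $\|\cdot\|_s$ at most $CK2^{j/2}(2^{-j}h)^{2\beta}$. Both bounds are summable in $j$, since $\kappa>1$ and $2\beta>1/2$. This proves \eqref{eq:sew}. The $L^2$ case is the same, with orthogonality in place of Burkholder's inequality.
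\end{proof}

The existence of the rough integral, which the statement of the problem presupposes, follows from \eqref{eq:Delta} and Theorem 2.1 of \citet{Le}. We use that theorem in the following form. Suppose $A_{s,t}\in L^m$ is $\F_t$-measurable, $A_{s,s}=0$, and for some $\eps>0$,
\[
\|\Delta_{u,v,w}\|_{L^m}\le C(w-u)^{1/2+\eps},\qquad \|\mE_u\Delta_{u,v,w}\|_{L^m}\le C(w-u)^{1+\eps}.
\]
Then, as the mesh vanishes, the Riemann sums of $A$ over partitions of $[s,t]$ converge in $L^m$ to the increment over $[s,t]$ of an adapted process.

\section{Moments and the rough martingale problem}\label{app:mp}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
An adapted integrable process $V$ with $\mE_s[\delta V]=O(h^\kappa)$ is a martingale, as one sees by summing over fine partitions. We use this repeatedly. Since $(X,S)$ is controlled, we also have
\begin{equation}\label{eq:N}
\|N_{s,t}\|_s\le Ch^\beta,\qquad \mE_sN_{s,t}=O(h^{\beta+\beta'}).
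\end{equation}

\emph{(a) implies (b).} A solution satisfies \eqref{eq:davie} with $(b,\sigma)$ in place of $(b^n,\sigma^n)$ and with a remainder obeying \eqref{eq:sew}. So \eqref{eq:M} follows from It\^o's isometry, as at the end of the proof of Proposition \ref{prop:apriori}.

\emph{(b) implies (a).} Let
\[
V_t=Z_t-Z_0-\int_0^t\hat b_r\,dr-\int_0^t(\hat S,\hat S')\,d\bB.
\]
By \eqref{eq:sew}, $\mE_s[\delta V]=\cE^1+O(h^\kappa)=O(h^\kappa)$, so $V$ is a continuous martingale. Also $\|\delta V-N_{s,t}\|_s\le Ch^{2\beta}$, so \eqref{eq:N} gives
\[
\mE_s\Big[(\delta V)^{\otimes2}-\int_s^t\hat\sigma_r\hat\sigma_r^\top dr\Big]=\cE^2+O(h^{3\beta})=O(h^\kappa).
\]
Hence $V^{\otimes2}-\int\hat\sigma\hat\sigma^\top dr$ is a martingale. Writing $V=(V^x,W)$, we obtain $\langle V^x\rangle=\int\sigma\sigma^\top dr$ and $\langle V^x,W\rangle=\int\sigma\,dr$. Thus $V^x-\int\sigma\,dW$ has zero quadratic variation, which proves \eqref{eq:rsde}.

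\emph{(b) is equivalent to (c).} Expand the square of $\delta Z=N_{s,t}+\hat S_s\,\delta B+\hat S'_s\,\mB_{s,t}$. By \eqref{eq:N},
\[
\mE_s[(\delta Z)^{\otimes2}]=\mE_s[N_{s,t}^{\otimes2}]+(\hat S_s\,\delta B)^{\otimes2}+O(h^\kappa).
\]
Let $\phi\in C_b^3$, with derivatives evaluated at $Z_s$. As $m\ge3$, the third-order remainder in Taylor's formula has conditional mean $O(h^{3\beta})$. Using the second identity in \eqref{eq:chen}, we obtain
\[
\mE_s[\delta\phi(Z)]=\nabla\phi\cdot\mE_sN_{s,t}+\tfrac12\nabla^2\phi:\big(\mE_s[N_{s,t}^{\otimes2}]+h\hat S_s\hat S_s^\top\big)+\cT_s\,\delta B+\cT'_s\,\mB_{s,t}+O(h^\kappa).
\]
By \eqref{eq:sew}, the rough integral in $\delta M(\phi)$ has conditional mean $\cT_s\,\delta B+\cT'_s\,\mB_{s,t}+O(h^\kappa)$. In the $dr$-integral, freezing $\nabla\phi(Z_r)$, $\nabla^2\phi(Z_r)$ and $\hat S_r$ at time $s$ changes the conditional mean by $O(h^{1+\beta})$. Subtracting gives
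\begin{equation}\label{eq:key}
\mE_s[\delta M(\phi)]=\nabla\phi(Z_s)\cdot\cE^1_{s,t}+\tfrac12\nabla^2\phi(Z_s):\cE^2_{s,t}+O(h^\kappa).
\end{equation}
The constant depends on $\phi$ only through bounds on its first three derivatives.

If (b) holds, \eqref{eq:key} shows that $M(\phi)$ is a martingale for every $\phi\in C_b^3$. Conversely, assume (c), so that the left side of \eqref{eq:key} vanishes. Fix $\chi\in C_c^\infty(\mR^{d+l})$ equal to $1$ on the unit ball. Take $\phi(z)=(\chi P)(z-z_0)$, where $P$ is first a coordinate and then a product of two coordinates. On the event $\{|Z_s-z_0|<1\}$, the first choice gives $\cE^1=O(h^\kappa)$, and the second then gives $\cE^2=O(h^\kappa)$. The constants do not depend on $z_0$, and countably many such events cover the space. This proves (b).
\end{proof}

\end{document}
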